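\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper, total={5.7in, 8in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Localized traveling waves in the suspension bridge equation:\\ the full range of wave speeds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traveling waves of the suspension bridge equation with speed $c\ge0$ solve $\Delta^2u+c^2\partial_{x_1}^2u+e^u-1=0$. In two dimensions their existence is known from computer-assisted proofs, for a few speeds, on particular rectangles and strips. We prove that a nontrivial exponentially localized wave exists on $\R^d$ if and only if $0<c<\sqrt2$, for every $d\geq1$. For $d=1$ this settles a conjecture of Chen and McKenna. For each of these speeds we also obtain periodic localized waves on all sufficiently large rectangles, and localized waves on all sufficiently wide strips, with bounds that do not depend on the domain. The central step is an inequality which bounds the size of a solution by its action. No computer assistance is used.
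\end{abstract}

\section{Introduction}

In this paper we determine the speeds at which the suspension bridge equation
\begin{equation}\label{eq:wave}
\partial_t^2U=-\Delta^2U-e^U+1
\end{equation}
carries exponentially localized traveling waves. Here $U(X,t)$, with $X\in\R^d$, is the downward deflection of a beam ($d=1$) or a plate ($d=2$) hanging from cables. The study of such waves goes back to McKenna and Walter \cite{MW}, who used a piecewise linear restoring force; the exponential force was considered by Chen and McKenna \cite{CM}. A wave $U(X,t)=u(X_1-ct,X_2,\dots,X_d)$ with speed $c\ge0$ solves \eqref{eq:wave} precisely when
\begin{equation}\label{eq:SB}
\Delta^2u+c^2\partial_1^2u+e^u-1=0,
\end{equation}
where $\partial_j=\partial_{x_j}$. We call a solution on $\R^d$ \emph{exponentially localized} if $|u(x)|\le Ce^{-\gamma|x|}$ for some $C,\gamma>0$.

For $d=1$, nontrivial solutions of this kind are homoclinic orbits. A conjecture of Chen and McKenna (see \cite{SW}) states that one exists for every $c\in(0,\sqrt2)$. Smets and van den Berg \cite{SvdB} proved this for almost every $c$, using Struwe's monotonicity trick. Santra and Wei \cite{SW} covered all $c\in(0,0.74)$ by a Morse index argument, and van den Berg, Breden, Lessard and Murray \cite{BBLM} covered all $c^2\in[0.5,1.9]$ with computer assistance. Speeds very close to $\sqrt2$ are accessible to local bifurcation theory \cite{IP}. To our knowledge, the conjecture as a whole has remained open.

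For $d=2$, localized waves were found numerically by Hor\'ak and McKenna \cite{HM}. The first existence proof is due to van der Aalst, van den Berg and Lessard \cite{ABL}. Their main theorem encloses, for $c=1.1$, a solution on the rectangle $[0,50]\times[0,40]$ with Neumann boundary conditions, and they also treat examples with $c=0.9$, $1.3$ and $1.4$. Van der Aalst and Cadiot \cite{AC} subsequently verified three waves on infinite strips and determined their orbital stability or instability. Both papers are computer-assisted and concern individual parameter values, and neither treats the whole plane. Waves on $\R^d$ are known for power-type nonlinearities \cite{Lev} and, when $d\le3$, for the piecewise linear one \cite{KM}, but the hypotheses of these results exclude the exponential.

Our first result identifies the range of speeds in all dimensions.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $c\ge0$. Equation \eqref{eq:SB} has a nontrivial exponentially localized solution on $\R^d$ if and only if $0<c<\sqrt2$.
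\end{theorem}

The existence part is a special case of a statement which also covers the settings of \cite{ABL} and \cite{AC}. For $L=(L_1,\dots,L_d)\in[1,\infty]^d$ let
\[
\Omega_L:=(\R/2L_1\mathbb Z)\times\dots\times(\R/2L_d\mathbb Z),
\]
where a factor with $L_j=\infty$ is read as $\R$. Distances in $\Omega_L$ are measured in the flat metric.

\begin{theorem}\label{thm:periodic}
Let $d\ge1$ and $0<c<\sqrt2$. There are constants $L_*,n_*,C_*\ge1$ and $\sigma>0$, depending only on $c$ and $d$, with the following property. For every $L\in[L_*,\infty]^d$ there exist a smooth solution $u$ of \eqref{eq:SB} on $\Omega_L$ and a nonempty set $S\subset\Omega_L$ of at most $n_*$ points such that
\begin{equation}\label{eq:conclusion}
\min u\le\log\frac{c^4}{4}<0
\qquad\text{and}\qquad
|u(x)|\le C_*e^{-\sigma\dist(x,S)}\quad\text{for all }x\in\Omega_L.
\end{equation}
Moreover, $u$ is even in each variable $x_j$ for which $L_j<\infty$.
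\end{theorem}

Evenness and periodicity in $x_j$ give the Neumann conditions $\partial_ju=\partial_j^3u=0$ at $x_j=0$ and $x_j=\pm L_j$. For $d=2$ and finite $L$ we thus solve the boundary value problem of \cite{ABL} for every $c\in(0,\sqrt2)$ on every sufficiently large rectangle. By \eqref{eq:conclusion}, the wave is concentrated on a region whose area does not grow with the rectangle. The choice $L_1=\infty$, $L_2<\infty$ gives a strip. Unlike the computer-assisted results, ours does not describe the shape of the wave. We do not compute $L_*$, and we do not claim that $S$ is a single point or that $u$ is even in the unbounded directions.

The waves are found by a mountain pass argument. The known obstacle is that, with $\G(u)=e^u-u-1$, the action of a solution equals
\[
\int\Bigl(\G(u)-\tfrac12u\,\G'(u)\Bigr),
\]
and this integrand changes sign at $u=0$. A bound on the action therefore gives no evident bound on the solution. We obtain one by integrating the square of the vector field
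\[
\nabla\Delta u+c^2(\partial_1u)e_1-e^{u/2}\nabla u.
\]
Together with an elementary inequality and the Pohozaev identities, this shows that the action of a localized solution is at least $\frac{2-c^2}{d+5}\int u(e^u-1)$. This estimate is the main new ingredient. It requires no information on the Morse index, in contrast with \cite{SW} and with the recent solution of the analogous problem for the planar Gross--Pitaevskii equation \cite{GLQW}. To turn the estimate into an existence proof we use a flow that decreases two functionals at once, an idea we take from Lucia \cite{Lucia1,Lucia2}.

Section~\ref{sec:setup} fixes the notation. In Section~\ref{sec:loc} we show that periodic solutions with bounded potential energy are localized, and in Section~\ref{sec:bounds} we bound such solutions by their action. Theorem~\ref{thm:periodic} is proved in Section~\ref{sec:results}, and Section~\ref{sec:non} completes the proof of Theorem~\ref{thm:main}. The estimates for the Green's function are derived in Appendix~\ref{app:green}.

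\section{Setup and notation}\label{sec:setup}

As in \cite{ABL} we write $\G(s):=e^s-s-1\ge0$. This function is both the potential and the nonlinear part of \eqref{eq:SB}, since $\G'(s)=s+\G(s)$. We will have to vary the speed, so we consider
\begin{equation}\label{eq:SBb}
\Delta^2u+b^2\partial_1^2u+u=-\G(u),
\end{equation}
which is \eqref{eq:SB} with $b$ in place of $c$. A \emph{solution} is always real-valued and bounded. By interior elliptic estimates, solutions are smooth and satisfy
\begin{equation}\label{eq:interior}
|\partial^\alpha u(x)|\le C_\alpha\sup_{|y-x|\le1}|u(y)|,
\end{equation}
where $C_\alpha$ depends only on $\alpha$, $d$ and upper bounds for $b$ and $\|u\|_\infty$.

From here until the end of Section~\ref{sec:results} we fix $c\in(0,\sqrt2)$ and let $b\in[0,c]$. Constants may depend on $c$ and $d$, but not on $b$ or $L$ unless we say so. Except in Remark~\ref{rem:Rd} and Section~\ref{sec:limit}, all $L_j\geq1$ are finite. Functions on $\Omega_L$ are identified with periodic functions on $\R^d$, and integrals without a specified domain are over $\Omega_L$. We set
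\[
P(u):=\int(\partial_1u)^2,\qquad T_j(u):=\int|\nabla\partial_ju|^2,\qquad Q(u):=\int u(e^u-1),
\]
all of which are nonnegative, and we note that $\sum_jT_j(u)=\int(\Delta u)^2$. The \emph{action} is
\[
J_b(u):=\frac12\int(\Delta u)^2-\frac{b^2}2P(u)+\int\G(u).
\]
Multiplying \eqref{eq:SBb} by $u$ and integrating, we find that every solution satisfies
\begin{equation}\label{eq:nehari}
\int(\Delta u)^2=b^2P(u)-Q(u),\qquad J_b(u)=\int\G(u)-\frac12Q(u).
\end{equation}

We use the Fourier transform $\hat v(\xi)=\int_{\R^d}v(x)e^{-ix\cdot\xi}\,dx$. The symbol of the linear part of \eqref{eq:SBb} is the polynomial $\lambda_b(\xi):=(\xi\cdot\xi)^2-b^2\xi_1^2+1$. Since $2\xi_1^2\le1+|\xi|^4$, we have
\begin{equation}\label{eq:symbol}
\lambda_b(\xi)\ge\bigl(1-\tfrac{c^2}2\bigr)(1+|\xi|^4)\qquad\text{for }\xi\in\R^d.
\end{equation}
The following lemma is proved in Appendix~\ref{app:green}.

\begin{lemma}\label{lem:green}
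There are $\sigma,C>0$ such that, for all $b\in[0,c]$, the function $1/\lambda_b$ is the Fourier transform of a real-valued $K_b\in L^1(\R^d)$ which satisfies
\[
|K_b(x)|\le C|x|^{-\max\{d-3,0\}}e^{-2\sigma|x|}\qquad\text{and}\qquad K_b(x)\ge-Ce^{-2\sigma|x|}\qquad\text{for }x\ne0.
\]
\end{lemma}

\section{Localization of periodic solutions}\label{sec:loc}

We begin with a one-sided bound, which allows us to handle the exponential in every dimension.

\begin{lemma}\label{lem:upper}
There is a constant $C_0>0$ such that, if $u\in L^2(\Omega_L)$ and $0\le g\in L^\infty(\Omega_L)$ satisfy $\Delta^2u+b^2\partial_1^2u+u=-g$, then $u\le C_0\int g$.
\end{lemma}

\begin{proof}
Comparing Fourier coefficients gives
\begin{equation}\label{eq:conv}
u(x)=-\int_{\R^d}K_b(y)g(x-y)\,dy.
\end{equation}
Because $L_j\ge1$, the integral of $g$ over any translate of $[0,1]^d$ is at most $\int g$. Summing over such cubes yields
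\begin{equation}\label{eq:cubes}
\int_{\R^d}e^{-2\sigma|y|}g(x-y)\,dy\le C\int g.
\end{equation}
The assertion now follows from the lower bound on $K_b$ in Lemma~\ref{lem:green}.
\end{proof}

\begin{lemma}\label{lem:loc}
For every $E>0$ there are constants $n_E,C_E\geq 1$ with the following property. If $u$ solves \eqref{eq:SBb} on $\Omega_L$ and $\int\G(u)\le E$, then there is a nonempty set $S\subset\Omega_L$ of at most $n_E$ points such that
\[
|\partial^\alpha u(x)|\le C_Ee^{-\sigma\dist(x,S)}\qquad\text{for all }x\in\Omega_L\text{ and }|\alpha|\le3.
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $E$. Lemma~\ref{lem:upper} gives $u\le C_0E$, and hence $\G(u)\le e^{C_0E}+\|u\|_\infty$. By Lemma~\ref{lem:green} we can fix $r>0$ such that $\int_{|y|<r}|K_b|\le\frac12$ for all $b\in[0,c]$, and then $|K_b(y)|\le Ce^{-2\sigma|y|}$ for $|y|\ge r$. We split the integral \eqref{eq:conv}, with $g=\G(u)$, at $|y|=r$ and use \eqref{eq:cubes} to get
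\[
\|u\|_\infty\le\tfrac12\bigl(e^{C_0E}+\|u\|_\infty\bigr)+CE.
\]
Thus $\|u\|_\infty\le C$, and $\|\nabla u\|_\infty\le C$ by \eqref{eq:interior}.

Let $\kappa:=\sup_{b\in[0,c]}\int_{\R^d}|K_b(y)|e^{\sigma|y|}dy<\infty$ and $\varepsilon:=\min\{1,\frac1{2\kappa}\}$. Let $S$ be a maximal subset of $\{|u|\ge\varepsilon\}$ whose points have mutual distances at least $1$. If $\{|u|\ge\varepsilon\}$ is empty, we take $S=\{0\}$ instead. If it is not, the gradient bound provides a uniform radius $r_0\in(0,\frac12)$ such that $|u|\ge\varepsilon/2$ on the disjoint balls of radius $r_0$ around the points of $S$. Each ball contributes at least a fixed positive amount to $\int\G(u)$, so $S$ has at most $n_E$ points.

Write $\delta(x):=\dist(x,S)$ and $H:=\max e^{\sigma\delta}|u|$. Where $|u|<\varepsilon$ we have $\G(u)\le u^2\le\varepsilon|u|$. Elsewhere we have $\delta\le1$ and $\G(u)\le C$. Hence $e^{\sigma\delta}\G(u)\le\varepsilon H+C$ everywhere. Since $\delta(x)\le\delta(x-y)+|y|$, it follows from \eqref{eq:conv} that
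\[
H\le\kappa(\varepsilon H+C)\le\tfrac12H+\kappa C.
\]
This proves the bound for $\alpha=0$, and \eqref{eq:interior} extends it to the derivatives.
\end{proof}

We also record a simple lower bound on the amplitude; see \cite{KS} for sharper bounds in one dimension.

\begin{lemma}\label{lem:amp}
Every nontrivial solution of \eqref{eq:SB} on $\Omega_L$ satisfies $\min u<\log(c^4/4)$.
\end{lemma}

\begin{proof}
Since $c^2\xi_1^2-|\xi|^4\le c^4/4$, Parseval's identity and \eqref{eq:nehari} give $Q(u)\le\frac{c^4}4\int u^2$. If $u\ge\log(c^4/4)$ everywhere, then $u(e^u-1)=u^2\int_0^1e^{tu}dt>\frac{c^4}4u^2$ wherever $u\ne0$. This forces $u\equiv0$.
\end{proof}

\section{Bounds}\label{sec:bounds}

In this section we bound $P(u)$ linearly in terms of the action. Throughout, $u$ is a solution of \eqref{eq:SBb} on $\Omega_L$, and we drop the argument $u$ from $P$, $Q$, $T_j$ and $J_b$. We write the equation as
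\begin{equation}\label{eq:div}
\dvg w=1-e^u,\qquad\text{where}\quad w:=\nabla\Delta u+b^2(\partial_1u)e_1
\end{equation}
and $e_1,\dots,e_d$ is the standard basis of $\R^d$.

\subsection{Bounding $Q$}

\begin{lemma}\label{lem:scalar}
For all $s\in\R$,
\[
h(s):=4(e^{s/2}-1)(e^s-1)-5s(e^s-1)+6\,\G(s)\ge0.
\]
\end{lemma}

\begin{proof}
Expanding gives $h(s)=4e^{3s/2}+2e^s-4e^{s/2}-5se^s-s-2$, so that
\[
e^{-s}h'(s)=6e^{s/2}-2e^{-s/2}-e^{-s}-5s-3.
\]
The right-hand side vanishes at $s=0$, and its derivative is $3e^{s/2}+e^{-s/2}+e^{-s}-5$. This derivative is nonnegative by the arithmetic-geometric mean inequality, because the five numbers $e^{s/2},e^{s/2},e^{s/2},e^{-s/2},e^{-s}$ have product $1$. Hence $sh'(s)\ge0$ for all $s$, and so $h\ge h(0)=0$.
\end{proof}

\begin{lemma}\label{lem:key}
Every solution of \eqref{eq:SBb} on $\Omega_L$ satisfies
\[
(2-b^2)Q\le6J_b+b^2\sum_{j=2}^dT_j.
\]
\end{lemma}

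\begin{proof}
By \eqref{eq:div}, we have $\int w\cdot\nabla v=\int(e^u-1)v$ for every smooth $v$ on $\Omega_L$. The choices $v=2(e^{u/2}-1)$, $v=\Delta u$ and $v=u$ give
\begin{align*}
\int w\cdot e^{u/2}\nabla u&=2\int(e^{u/2}-1)(e^u-1),\\
\int w\cdot\nabla\Delta u&=\int(e^u-1)\Delta u=-\int e^u|\nabla u|^2,\\
\int w\cdot\nabla u&=Q.
\end{align*}
For $j\ge2$ we have $\int w_j\partial_ju=\int(\Delta\partial_ju)\,\partial_ju=-T_j$. The second and third identities therefore imply
\[
\int|w|^2+\int e^u|\nabla u|^2=\int w\cdot(w-\nabla\Delta u)=b^2\int w_1\partial_1u=b^2\Bigl(Q+\sum_{j=2}^dT_j\Bigr).
\]
Combining this with the first identity, we obtain
\[
0\le\int\bigl|w-e^{u/2}\nabla u\bigr|^2=b^2\Bigl(Q+\sum_{j=2}^dT_j\Bigr)-4\int(e^{u/2}-1)(e^u-1).
\]
Finally, Lemma~\ref{lem:scalar} and \eqref{eq:nehari} show that
\[
4\int(e^{u/2}-1)(e^u-1)\ge5Q-6\int\G(u)=2Q-6J_b.\qedhere
\]
\end{proof}

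\subsection{Bounding $T_j$}

On $\R^d$ the terms $T_j$ are controlled by Pohozaev identities. On a torus these identities have an error term, which is small for localized solutions.

\begin{lemma}\label{lem:poho}
For every $E>0$ there is an $\ell_E\ge1$ such that, if $\min_jL_j\ge\ell_E$, then every solution of \eqref{eq:SBb} on $\Omega_L$ with $\int\G(u)\le E$ satisfies
\[
|2T_1-b^2P-J_b|\le1\qquad\text{and}\qquad|2T_j-J_b|\le1\quad\text{for }j=2,\dots,d.
\]
\end{lemma}

\begin{proof}
Let $\mathcal L:=\frac12(\Delta u)^2-\frac{b^2}2(\partial_1u)^2+\G(u)$ and fix $j\in\{1,\dots,d\}$. Using \eqref{eq:div} we compute
\[
\dvg\bigl(\Delta u\,\nabla\partial_ju-(\partial_ju)w\bigr)=\Delta u\,\Delta\partial_ju-b^2\partial_1u\,\partial_1\partial_ju+(e^u-1)\partial_ju=\partial_j\mathcal L.
\]
Hence the vector field $Y:=\Delta u\,\nabla\partial_ju-(\partial_ju)w-\mathcal Le_j$ is divergence free, and its flux $\Phi:=\int_{\{x_j=t\}}Y_j$ does not depend on $t$. Integration by parts gives
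\[
2L_j\Phi=\int Y_j=2T_j-\delta_{1j}b^2P-J_b,
\]
where $\delta_{1j}$ is the Kronecker delta.

Let $S$ be the set from Lemma~\ref{lem:loc}. Then $|Y(x)|\le Ce^{-2\sigma\dist(x,S)}$, with $C$ depending on $E$. Since $S$ has at most $n_E$ points, we can choose $t$ such that the slice $\{x_j=t\}$ has distance at least $L_j/n_E$ from $S$. On this slice
\[
|Y(x)|\le Ce^{-\sigma L_j/n_E}\sum_{y\in S}e^{-\sigma\dist(x,y)},
\]
and the integral of each summand over the slice is bounded independently of $L$. It follows that $|2L_j\Phi|\le CL_je^{-\sigma L_j/n_E}$, which is at most $1$ for large $L_j$.
\end{proof}

\subsection{Overall bound}

We define
\begin{equation}\label{eq:Lambda}
\Lambda:=d+\frac{2(d+5)}{2-c^2}.
\end{equation}
In the next lemma it is essential that $E$ affects only the required size of the torus, and not the constant $\Lambda$.

\begin{lemma}\label{lem:apriori}
If $\min_jL_j\ge\ell_E$, then every solution of \eqref{eq:SBb} on $\Omega_L$ with $\int\G(u)\le E$ satisfies
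\[
b^2P\le\Lambda(J_b+1).
\]
\end{lemma}

\begin{proof}
Since $b^2\le c^2<2$, Lemmas~\ref{lem:key} and~\ref{lem:poho} give
\[
(2-c^2)Q\le6J_b+(d-1)(J_b+1)\le(d+5)(J_b+1).
\]
Summing the estimates of Lemma~\ref{lem:poho} over $j$ gives $2\int(\Delta u)^2-b^2P\le d(J_b+1)$. By \eqref{eq:nehari} the left-hand side equals $b^2P-2Q$, and the assertion follows.
\end{proof}

\begin{remark}\label{rem:Rd}
For an exponentially localized solution of \eqref{eq:SB} on $\R^d$ the same integrations by parts are valid, and all fluxes $\Phi$ vanish. This gives the inequality $(2-c^2)Q\le(d+5)J_c$ stated in the introduction.
\end{remark}

\section{Existence results}\label{sec:results}

We now prove Theorem~\ref{thm:periodic}. We first construct a solution with some speed $b$ close to $c$, and then use Lemma~\ref{lem:apriori} to show that $b=c$.

\subsection{Choice of the constants}\label{sec:constants}

Take a nonzero $\phi\in C_c^\infty(\R^d)$ which is nonpositive and even in each variable. After a dilation we have $\|\Delta\phi\|_{L^2}<c\|\partial_1\phi\|_{L^2}$. Since $\G(s)\le|s|$ for $s\le0$, multiplying $\phi$ by a large positive number gives $J_c(\phi)<0$. Here the integrals are over $\R^d$, or equivalently over any period cell containing the support of $\phi$. With $\Lambda$ from \eqref{eq:Lambda} and $C_0$ from Lemma~\ref{lem:upper}, we define, in this order,
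\begin{gather*}
m:=\max_{0\le s\le1}J_c(s\phi),\qquad\mu:=\frac{c^2}{2+\Lambda},\qquad R:=\max\Bigl\{P(\phi),\frac{2\Lambda(m+1)}{c^2}\Bigr\},\\
E:=m+\frac{c^2}2\Bigl(R+1+\frac{2m}\mu\Bigr),\qquad M:=C_0E.
\end{gather*}
Finally, we choose $L_*\ge\ell_E$ so large that $\phi$ is supported in $(-L_*,L_*)^d$, and we set $n_*:=n_E$ and $C_*:=C_E$. None of these constants depends on $L$.

Now fix $L\in[L_*,\infty)^d$. Let $X$ be the Hilbert space of functions in $H^2(\Omega_L)$ that are even in each variable, with inner product $\langle u,v\rangle=\int(\Delta u\,\Delta v+uv)$ and norm $\|\cdot\|$. We regard $\phi$ as an element of $X$.

We truncate the nonlinearity by defining $\G_M\in C^2(\R)$ through $\G_M(0)=\G_M'(0)=0$ and $\G_M''(s)=\min\{e^s,e^M\}$. Then $\G_M=\G$ on $(-\infty,M]$, and
\begin{equation}\label{eq:GM}
\G_M(s)\ge|s|-1,\qquad0\le\G_M'(s)-s\le\G_M(s)\qquad\text{for all }s\in\R.
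\end{equation}
The first inequality is clear for $s\le0$, and follows from $\G_M(s)\ge s^2/2$ for $s\ge0$. For the others, note that $\G_M'(s)-s$ equals $\G_M(s)$ for $s\le M$, while for $s>M$ its derivative $e^M-1$ lies between $0$ and $\G_M'(s)$.

Let $I_b:X\to\R$ be the functional $J_b$ with $\G$ replaced by $\G_M$, so that
\begin{equation}\label{eq:Ib}
I_b=I_c+\tfrac12(c^2-b^2)P.
\end{equation}
We pick a smooth function $\Psi$ with $0\le\Psi'\le\mu$, such that $\Psi=0$ on $(-\infty,R]$ and $\Psi'=\mu$ on $[R+1,\infty)$. We then set
\[
\widetilde I:=I_c+\tfrac12\Psi(P),\qquad D:=\{v\in X:\ I_c(v)\ge0,\ \widetilde I(v)\le m\}.
\]
Both $I_c$ and $\widetilde I$ are $C^1$, with gradients that are Lipschitz on bounded sets. For $v\in D$ we have $I_c(v)\le m$ and $\Psi(P(v))\le2m$. The latter gives $P(v)\le R+1+2m/\mu$, and therefore
\begin{equation}\label{eq:D}
\frac12\int(\Delta v)^2+\int\G_M(v)\le E\qquad\text{for all }v\in D.
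\end{equation}
By \eqref{eq:GM}, this bounds the mean of $v$ as well as $\|\Delta v\|_{L^2}$. Hence the closed set $D$ is bounded in $X$.

\subsection{A solution with a nearby speed}

\begin{lemma}\label{lem:flow}
There exist a nonzero $u\in D$ and $\theta\in[0,1]$ such that $\nabla I_b(u)=0$, where $b\in(0,c]$ is given by $b^2=c^2-\theta\,\Psi'(P(u))$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $L$. Choose $p\in(2,3]$ such that $X\subset L^p(\Omega_L)$. We have $|\G_M(s)-\frac12s^2|\le C\min\{s^2,|s|^3\}\le C|s|^p$, so \eqref{eq:symbol} gives
\[
I_c(v)\ge\tfrac12\bigl(1-\tfrac{c^2}2\bigr)\|v\|^2-C\|v\|^p.
\]
Hence there are $r\in(0,\|\phi\|)$ and $\rho>0$ such that $I_c\ge\rho$ on the sphere $\{\|v\|=r\}$.

Write $g_0:=\nabla I_c$ and $g_1:=\nabla\widetilde I$, and consider the vector field
\[
Z:=\|g_1\|\,g_0+\|g_0\|\,g_1,
\]
which is bounded and Lipschitz on bounded sets. A direct computation gives
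\begin{equation}\label{eq:Z}
\langle g_i,Z\rangle=\|g_i\|\bigl(\|g_0\|\|g_1\|+\langle g_0,g_1\rangle\bigr)\ge0\quad(i=0,1),\qquad\|Z\|^2=2\|g_1\|\langle g_0,Z\rangle.
\end{equation}
For $s\in[0,1]$ let $v_s(t)$ solve
\[
\dot v=-\max\{I_c(v),0\}\,Z(v),\qquad v(0)=s\phi.
\]
By \eqref{eq:Z}, both $I_c$ and $\widetilde I$ are nonincreasing along the flow. Points with $I_c\le0$ are equilibria, so an orbit that starts in $\{I_c>0\}$ stays there. Since $P(s\phi)\le R$, we also have $\widetilde I(s\phi)=I_c(s\phi)\le m$. Thus each $v_s$ is either constant or remains in the bounded set $D$, and so it exists for all $t\ge0$.

For each $t$, the map $s\mapsto v_s(t)$ is a continuous path from $0$ to $\phi$, which must meet the sphere of radius $r$. The sets $\{s:I_c(v_s(t))\ge\rho\}$ are therefore nonempty. They are compact and decrease with $t$, so they have a common point $s_*$. Along $v_{s_*}$ we have $I_c\ge\rho$ and $\frac d{dt}I_c\le-\rho\langle g_0,Z\rangle$ for all $t\geq0$. By \eqref{eq:Z}, this orbit contains a sequence $u_k\in D$ with $I_c(u_k)\ge\rho$ and $Z(u_k)\to0$.

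If $g_0(u_k)\to0$ along a subsequence, we pass to that subsequence and put $\theta_k:=0$. Otherwise we may assume that $\|g_0(u_k)\|$ is bounded away from zero, and we put $\theta_k:=\|g_0(u_k)\|/(\|g_0(u_k)\|+\|g_1(u_k)\|)$. In both cases, \eqref{eq:Ib} shows that
\[
\nabla I_{b_k}(u_k)=(1-\theta_k)g_0(u_k)+\theta_kg_1(u_k)\to0,\qquad\text{where }b_k^2:=c^2-\theta_k\Psi'(P(u_k)).
\]
We can write $\nabla I_b(v)=v-\mathcal K(b,v)$, with
\[
\langle\mathcal K(b,v),\psi\rangle=\int\Bigl(b^2\partial_1v\,\partial_1\psi+\bigl(v-\G_M'(v)\bigr)\psi\Bigr)\qquad\text{for }\psi\in X.
\]
The element $\mathcal K(b,v)\in X$ depends continuously on $b$ and on $v$ in the $H^1$-norm. Along a subsequence, $\theta_k$ and $b_k$ converge, and $u_k$ converges in $H^1$ by Rellich's theorem. Hence $u_k=\nabla I_{b_k}(u_k)+\mathcal K(b_k,u_k)$ converges in $X$. The limit $u\in D$ satisfies $I_c(u)\ge\rho$, so it is nonzero, and it has the stated property with $\theta=\lim\theta_k$.
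\end{proof}

\subsection{Periodic waves}

\begin{proof}[Proof of Theorem~\ref{thm:periodic} for finite $L$]
Let $u$, $\theta$ and $b$ be as in Lemma~\ref{lem:flow}. Then
\[
\Delta^2u+b^2\partial_1^2u+u=-\bigl(\G_M'(u)-u\bigr)
\]
holds when tested against elements of $X$. Both sides are even in each variable, so it holds in the sense of distributions on $\Omega_L$. The right-hand side is bounded in absolute value by $C|u|$. Hence $u\in L^p$ implies $u\in W^{4,p}$ for $2\le p<\infty$, and finitely many Sobolev embeddings give $u\in L^\infty$. Lemma~\ref{lem:upper}, \eqref{eq:GM} and \eqref{eq:D} now yield
\[
u\le C_0\int\G_M(u)\le C_0E=M.
\]
The truncation is therefore inactive: $u$ solves \eqref{eq:SBb}, with $\int\G(u)\le E$ and $J_c(u)\le m$.

Since $c^2-\mu\le b^2\le c^2$, Lemma~\ref{lem:apriori} and \eqref{eq:Ib} give
\[
(c^2-\mu)P(u)\le\Lambda\bigl(J_b(u)+1\bigr)\le\Lambda\Bigl(m+1+\frac\mu2P(u)\Bigr).
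\]
By the choice of $\mu$ we have $c^2-\mu-\frac12\Lambda\mu=\frac12c^2$. Consequently $P(u)\le2\Lambda(m+1)/c^2\le R$. This implies $\Psi'(P(u))=0$, and so $b=c$. Thus $u$ is a nontrivial solution of \eqref{eq:SB} which is even in each variable, and \eqref{eq:conclusion} follows from Lemmas~\ref{lem:loc} and~\ref{lem:amp}.
\end{proof}

\subsection{Waves on strips and on the whole space}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:periodic} for general $L$]
For integers $k\ge L_*$, let $L^{(k)}$ be obtained from $L$ by replacing each infinite entry by $k$. Let $u_k$ and $S_k$ be the solution and the set already constructed on $\Omega_{L^{(k)}}$. We translate both in the directions with $L_j=\infty$, so that these coordinates vanish at a minimum point of $u_k$. This preserves evenness in the other variables, and the minimum points now stay in a compact set.

By \eqref{eq:conclusion} and \eqref{eq:interior}, a subsequence of $u_k$ converges in $C^\infty_{\mathrm{loc}}(\R^d)$ to a solution $u$ on $\Omega_L$. It has the required symmetries and takes a value less than or equal to $\log(c^4/4)$.

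We may assume that all $S_k$ have the same number of points. We label these points and represent them in $\prod_j[-L_j^{(k)},L_j^{(k)}]$. Along a further subsequence, each labeled point either converges or tends to infinity. Let $S\subset\Omega_L$ be the set of finite limits. For fixed $x$, the distance from $x$ to $S_k$ in $\Omega_{L^{(k)}}$ converges to the distance from $x$ to $S$ in $\Omega_L$, read as $\infty$ if $S$ is empty. The decay estimate in \eqref{eq:conclusion} thus passes to the limit, and $S$ is nonempty because $u\not\equiv0$.
\end{proof}

\section{The remaining wave speeds}\label{sec:non}

In this section we assume that $c\ge\sqrt2$ and that $u$ solves \eqref{eq:SB} on $\R^d$ with $|u(x)|\le Ce^{-\gamma|x|}$. We follow a classical strategy for excluding embedded eigenvalues (see e.g.\ \cite{KV}): one divides by the symbol in the complex domain to improve the decay, and concludes by unique continuation. Because $\G$ is quadratic at zero, each division almost doubles the decay rate.

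Fix an integer $k>d/2$, put $r:=\gamma/4$, and define
\[
N(\tau):=\sup_{|t|<\tau}\|e^{tx_1}u\|_{H^k(\R^d)}\in[0,\infty].
\]
By \eqref{eq:interior}, all derivatives of $u$ decay at rate $\gamma$, so $N(2r)<\infty$.

\begin{lemma}\label{lem:double}
There is a constant $C_1\ge1$ such that $N(2\tau-r)\le C_1N(\tau)^2$ for all $\tau\ge2r$.
\end{lemma}

\begin{proof}
We may assume that $N(\tau)<\infty$. Constants in this proof may depend on $u$, but not on $\tau$. Write $g:=\G(u)=q(u)u^2$, where $q$ is entire. All derivatives of $q(u)$ are bounded and $H^k$ is a Banach algebra, so
\begin{equation}\label{eq:gbound}
\|e^{tx_1}g\|_{L^1}+\|e^{tx_1}g\|_{H^k}\le CN(\tau)^2\qquad\text{for }|t|<2\tau.
\end{equation}
We denote the Fourier variable by $(z,\eta)$, where $\eta\in\R^{d-1}$ is absent if $d=1$. Since also $e^{\gamma|x|}g\in L^1$, H\"older's inequality shows that $\hat g$ is holomorphic in a complex neighborhood of $\{|\im z|<2\tau\}\times\R^{d-1}$. Note that $2\tau\ge\gamma$. The equation gives
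\begin{equation}\label{eq:fourier}
\lambda_c(z,\eta)\,\hat u(z,\eta)=-\hat g(z,\eta)\qquad\text{for }|\im z|<\gamma,\ \eta\in\R^{d-1}.
\end{equation}

We claim that for each $\eta$ the function $v(z,\eta):=-\hat g(z,\eta)/\lambda_c(z,\eta)$ has only removable singularities in the strip $|\im z|<2\tau$. With $s:=|\eta|^2$ we have the factorization
\[
\lambda_c(z,\eta)=z^4+(2s-c^2)z^2+s^2+1=\bigl((z-a)^2+\beta\bigr)\bigl((z+a)^2+\beta\bigr),
\]
where $a=a(s)>0$ and $\beta=\beta(s)$ are given by
\[
a^2=\frac{\sqrt{s^2+1}-s}2+\frac{c^2}4,\qquad\beta=\frac{\sqrt{s^2+1}+s}2-\frac{c^2}4.
\]
The function $\beta$ increases strictly to infinity, and $\beta(0)\le0$ because $c\ge\sqrt2$. If $\beta(s)\le0$, all four roots are real, and the singularities are removable by \eqref{eq:fourier}. This covers the case $d=1$. If $\beta(s)>0$, the roots $\pm a\pm i\sqrt\beta$ are simple. For a fixed unit vector $\omega\in\R^{d-1}$ and a fixed choice of the two signs, the function
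\[
s\mapsto\hat g\bigl(\pm a(s)\pm i\sqrt{\beta(s)},\sqrt s\,\omega\bigr)
\]
is real analytic on the interval $\{s>0:0<\beta(s)<4\tau^2\}$. By \eqref{eq:fourier} it vanishes on the nonempty open subinterval where $0<\beta(s)<\gamma^2$. Hence it vanishes identically, which proves the claim.

Next we use Malgrange's division estimate. The mean of $\log|z+re^{i\vartheta}-z_0|$ over $\vartheta$ is at least $\log r$ for all $z,z_0\in\mathbb C$, and $\lambda_c$ is monic of degree four in $z$. Subharmonicity of $\log|v(\cdot,\eta)|$ and Jensen's inequality therefore give
\begin{equation}\label{eq:division}
|v(z,\eta)|^2\le\frac1{2\pi r^8}\int_0^{2\pi}|\hat g(z+re^{i\vartheta},\eta)|^2\,d\vartheta\qquad\text{for }|\im z|<2\tau-r.
\end{equation}
We set $z=\xi_1+it$, multiply \eqref{eq:division} by $(1+\xi_1^2+|\eta|^2)^k$ and integrate. By Plancherel's theorem and \eqref{eq:gbound},
\begin{equation}\label{eq:vbound}
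\int_{\R^d}(1+\xi_1^2+|\eta|^2)^k\,|v(\xi_1+it,\eta)|^2\,d\xi_1\,d\eta\le CN(\tau)^4\qquad\text{for }|t|<2\tau-r.
\end{equation}
In particular, for almost every $\eta$ the function $v(\cdot,\eta)$ is square integrable on the strip $|\im z|<2\tau-r$. By the mean value property, its $L^2$-norms on horizontal lines are then bounded in every smaller strip. Since $v=\hat u$ for real $z$, the Paley--Wiener theorem in the variable $x_1$ shows that $v(\cdot+it,\cdot)$ is the Fourier transform of $e^{tx_1}u$ for $|t|<2\tau-r$. Thus \eqref{eq:vbound} is the desired estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0<c<\sqrt2$ we apply Theorem~\ref{thm:periodic} with $L=(\infty,\dots,\infty)$. The resulting solution is nontrivial, and it is exponentially localized because $S$ is finite.

If $c=0$, an exponentially localized solution satisfies $\int_{\R^d}\bigl((\Delta u)^2+u(e^u-1)\bigr)=0$, so it vanishes.

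Finally, let $c\ge\sqrt2$ and let $u$ be as above. The numbers $\tau_n:=(2^n+1)r$ satisfy $\tau_0=2r$ and $\tau_{n+1}=2\tau_n-r$. Lemma~\ref{lem:double} gives
\[
C_1N(\tau_n)\le\bigl(C_1N(\tau_0)\bigr)^{2^n}\le e^{A\tau_n}\qquad\text{for all }n\ge0,
\]
with some $A>0$ independent of $n$. Therefore
\[
\|u\|_{L^2(\{x_1>A+1\})}\le e^{-(A+1)\tau_n}N(\tau_n)\le e^{-\tau_n}\to0,
\]
and $u$ vanishes on a half-space. Smooth solutions of analytic elliptic equations are real analytic \cite{Morrey}, so $u\equiv0$.
\end{proof}

\begin{remark}
For $c>\sqrt2$ the decay assumption can be weakened to $u\in L^2(\R^d)$ and $u(x)=o(|x|^{-1})$. Herbst and Skibsted \cite[Theorem~1.1]{HS} prove the following. Let $p$ be a real elliptic polynomial and let $V=o(|x|^{-1})$ be real and bounded. If $u\in L^2$ is an eigenfunction of $p(-i\nabla)+V$ whose eigenvalue is not a critical value of $p$, then $e^{\gamma|x|}u\in L^2$ for some $\gamma>0$. We apply this with $p(\xi)=|\xi|^4-c^2\xi_1^2$, $V=\G(u)/u$ and eigenvalue $-1$; the critical values of $p$ are $0$ and $-c^4/4$. Since $\nabla u$ is bounded, $u$ is then exponentially localized, and so $u\equiv0$.
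\end{remark}

\appendix

\section{Estimates for the Green's function}\label{app:green}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Let $K_b$ be the inverse Fourier transform of $1/\lambda_b$. It is real because $\lambda_b$ is real and even. For $\xi,\zeta\in\R^d$ with $|\zeta|\le1$ we have $|\lambda_b(\xi+i\zeta)-\lambda_b(\xi)|\le C|\zeta|(1+|\xi|^4)$. By \eqref{eq:symbol}, there is thus a $\sigma>0$ such that $|\lambda_b(\xi+i\zeta)|\ge C^{-1}(1+|\xi|^4)$ for $|\zeta|\le2\sigma$ and $b\in[0,c]$. Uniformly in these parameters, it follows that
\[
\Bigl|\partial_\xi^\alpha\frac1{\lambda_b(\xi+i\zeta)}\Bigr|\le C_\alpha(1+|\xi|)^{-4-|\alpha|}.
\]
The right-hand side is integrable when $|\alpha|=\max\{d-3,0\}$. Testing against $C_c^\infty$ functions and shifting the contour shows that the inverse transform of $1/\lambda_b(\cdot+i\zeta)$ is $e^{\zeta\cdot x}K_b$. Hence, for these $\alpha$, the distributions $x^\alpha e^{\zeta\cdot x}K_b$ are uniformly bounded continuous functions. At a given $x\ne0$ we take $\zeta=2\sigma x/|x|$ and obtain the first estimate of the lemma.

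In particular, $K_b$ agrees away from the origin with an integrable function. The difference is supported at the origin, so its Fourier transform is a polynomial. This polynomial tends to zero at infinity and therefore vanishes. Thus $K_b\in L^1(\R^d)$.

For the second estimate it now suffices to bound $K_b$ from below on $0<|x|\le1$. We compare it with the positive kernel
\[
B(x):=\int_0^\infty te^{-t}(4\pi t)^{-d/2}e^{-|x|^2/(4t)}\,dt,\qquad\hat B(\xi)=\frac1{(1+|\xi|^2)^2}.
\]
The Fourier transform of $K_b-B$ is
\[
\frac{2|\xi|^2+b^2\xi_1^2}{\lambda_b(\xi)(1+|\xi|^2)^2},
\]
whose derivative of order $\alpha$ is bounded by $C_\alpha(1+|\xi|)^{-6-|\alpha|}$. As above, this gives $|K_b(x)-B(x)|\le C|x|^{-\max\{d-5,0\}}$. For $d\le5$ we conclude that $K_b\ge-C$. For $d\ge6$ and $0<|x|\le1$, restricting the integral defining $B$ to $|x|^2\le t\le2|x|^2$ gives $B(x)\ge C^{-1}|x|^{4-d}$. Hence $K_b(x)\ge C^{-1}|x|^{4-d}-C|x|^{5-d}$, which is bounded from below on $0<|x|\le1$.
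\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} L.~van der Aalst, J.~B. van den Berg and J.-P. Lessard. Periodic localized traveling waves in the two-dimensional suspension bridge equation. arXiv:2405.19759, 2024.

\bibitem{AC} L.~van der Aalst and M.~Cadiot. Existence and orbital stability proofs of traveling wave solutions on an infinite strip for the suspension bridge equation. arXiv:2509.16693, 2025.

\bibitem{BBLM} J.~B. van den Berg, M.~Breden, J.-P. Lessard and M.~Murray. Continuation of homoclinic orbits in the suspension bridge equation: a computer-assisted proof. \emph{J. Differential Equations}, 264:3086--3130, 2018.

\bibitem{CM} Y.~Chen and P.~J. McKenna. Traveling waves in a nonlinearly suspended beam: theoretical results and numerical observations. \emph{J. Differential Equations}, 136:325--355, 1997.

\bibitem{GLQW} C.~Gui, S.~Lai, G.~Qin and J.~Wei. Planar Gross--Pitaevskii traveling waves at every subsonic speed. arXiv:2609.08906, 2026.

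\bibitem{HS} I.~Herbst and E.~Skibsted. Decay of eigenfunctions of elliptic PDE's. arXiv:1306.6878, 2013.

\bibitem{HM} J.~Hor\'ak and P.~J. McKenna. Traveling waves in nonlinearly supported beams and plates. In \emph{Nonlinear Equations: Methods, Models and Applications (Bergamo, 2001)}. Birkh\"auser, 2003.

\bibitem{IP} G.~Iooss and M.-C. P\'erou\`eme. Perturbed homoclinic solutions in reversible 1:1 resonance vector fields. \emph{J. Differential Equations}, 102:62--88, 1993.

\bibitem{KM} P.~Karageorgis and P.~J. McKenna. Existence of ground states for fourth-order wave equations. \emph{Nonlinear Anal.}, 73:367--373, 2010.

\bibitem{KS} P.~Karageorgis and J.~Stalker. A lower bound for the amplitude of traveling waves of suspension bridges. arXiv:1203.4058, 2012.

\bibitem{KV} P.~Kuchment and B.~Vainberg. On absence of embedded eigenvalues for Schr\"odinger operators with perturbed periodic potentials. \emph{Comm. Partial Differential Equations}, 25:1809--1826, 2000.

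\bibitem{Lev} S.~Levandosky. Stability and instability of fourth-order solitary waves. \emph{J. Dynam. Differential Equations}, 10:151--188, 1998.

\bibitem{Lucia1} M.~Lucia. A mountain pass theorem without Palais--Smale condition. \emph{C. R. Math. Acad. Sci. Paris}, 341:287--291, 2005.

\bibitem{Lucia2} M.~Lucia. A deformation lemma with an application to a mean field equation. \emph{Topol. Methods Nonlinear Anal.}, 30:113--138, 2007.

\bibitem{MW} P.~J. McKenna and W.~Walter. Travelling waves in a suspension bridge. \emph{SIAM J. Appl. Math.}, 50:703--715, 1990.

\bibitem{Morrey} C.~B. Morrey, Jr. On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I. Analyticity in the interior. \emph{Amer. J. Math.}, 80:198--218, 1958.

\bibitem{SW} S.~Santra and J.~Wei. Homoclinic solutions for fourth order traveling wave equations. \emph{SIAM J. Math. Anal.}, 41:2038--2056, 2009.

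\bibitem{SvdB} D.~Smets and J.~B. van den Berg. Homoclinic solutions for Swift--Hohenberg and suspension bridge type equations. \emph{J. Differential Equations}, 184:78--96, 2002.

\end{thebibliography}

\end{document}
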